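# Local correction of expander codes by majority of three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemenway, Ostrovsky and Wootters showed that an expander code is locally correctable when its inner code has a smooth reconstruction procedure. We give a short, self-contained proof of their theorem, including its error radius, success probability, query exponent and running time. Our decoder alternates inner reconstruction with majority votes. A majority of three squares the error probability, and the spectral gap bounds the average of that square. No concentration inequality for random walks is needed.

## 1. The theorem

### Setting

Let $G$ be a $d$-regular graph on $n$ vertices, with $d\ge5$ and normalized adjacency matrix $A$. Let $\lambda$ be the operator norm of $A$ on functions of mean zero. The graph is *Ramanujan* if $\lambda\le 2\sqrt{d-1}/d$.

Let $H$ be the bipartite double cover of $G$. Each of its two sides is a copy of $V(G)$, and it has $N=nd$ edges. Order the edges at each vertex of $H$ arbitrarily. Given an inner code $\mathcal C_0\subseteq\Sigma^d$, the *expander code* $\mathcal C\subseteq\Sigma^{E(H)}$ consists of the words whose restriction to the edges at each vertex lies in $\mathcal C_0$ [Tan81, SS96, Zém01].

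A *local corrector for radius $\rho$* is a randomized algorithm that is given an edge $e$ and query access to a word $w$. The word differs from some $c\in\mathcal C$ on at most $\rho N$ edges, and the algorithm should output $c_e$. Its failure probability is the worst case over $c$, $w$ and $e$.

An *$s_0$-smooth reconstruction procedure with $q_0$ queries* recovers any given coordinate $i$ of an uncorrupted word of $\mathcal C_0$ from at most $q_0$ random, nonadaptive queries. Each query is uniform on a set $S_i\subseteq[d]$ of size $s_0$. The queries need not be independent.

Given $0<\gamma<1/2$ and $\zeta>\gamma$, put $q_0'=q_0+d-s_0$ and

$$
L_1=\frac{\ln n}{\ln(d/4)},\qquad
L_2=\frac{1+\ln q_0'}{\zeta-\gamma}\,L_1,\qquad
\varepsilon=\Bigl(1+\frac{1+\ln q_0'}{\zeta-\gamma}\Bigr)\frac{\ln q_0'}{\ln(d/4)} .
$$

Thus $(N/d)^\varepsilon=(q_0')^{L_1+L_2}$. We prove the main theorem of Hemenway, Ostrovsky and Wootters [HOW, Theorem 5].

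**Theorem 1.** *Let $G$ be Ramanujan. Let $\mathcal C_0$ be a linear code of rate greater than $1/2$ that has an $s_0$-smooth reconstruction procedure with $q_0$ queries. Put $z=q_0$ if $s_0\ge 3d/4$, and $z=q_0'$ otherwise. Suppose that*

$$
B:=\gamma\,(e^{\zeta}z)^{-1/\gamma}>8\lambda
\qquad\text{and}\qquad \rho<B-2\lambda .
$$

*Then $\mathcal C$ has a local corrector for radius $\rho$ with these properties.*

1. *It fails with probability at most $(N/d)^{-1/\ln(d/4)}$.*
2. *It makes at most $(q_0')^{L_1+0.9L_2+13}$ queries. This is at most $(N/d)^\varepsilon$ once $L_2\ge130$.*
3. *For constant $d$, it runs in time $O((N/d)^\varepsilon)$.*

This wording makes two conventions of [HOW] explicit.

* **Rounding.** In [HOW], the real numbers $L_1,L_2$ are used as tree depths, and the factor $\mathrm{poly}(q_0')$ lost in rounding them is suppressed. Our bound includes all rounding and holds for every $n$ and $d$. For a fixed inner code and fixed $\gamma,\zeta$, it is below $(N/d)^\varepsilon$ for all but finitely many $n$.
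* **Padding.** The statement in [HOW] has $z=q_0$, but its proof begins by replacing $q_0$ with $q_0'$. We obtain the stronger version $z=q_0$ whenever $s_0\ge3d/4$. This covers every case with $\varepsilon\le1$, since $s_0<3d/4$ forces $q_0'>d/4$. For very small $s_0$, the version with $z=q_0$ is false (Section 4).

### Previous work

The proof in [HOW] is the only proof of this theorem that I know. It builds two layers of query trees and defines a worst-path distance between labelled trees. It finds the nearest consistent labelling by dynamic programming. Its analysis is a union bound over all paths, using a Chernoff bound for the edges of a random walk. That bound is derived in an appendix from two further results on random walks and concentration.

Other locally correctable codes of rate near one include multiplicity codes [KSY14], lifted codes [GKS13], and the codes of [KMRS17], which need only $\exp(\tilde O(\sqrt{\log N}))$ queries. See [KS17] for a survey. Those results concern different codes.

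### What is new

We give a different decoder, whose analysis is one mean–variance estimate used three times. The tree metric, the dynamic program and the random-walk Chernoff bound are all removed. The only outside tool is Chebyshev's inequality.

The conclusion is also slightly stronger. The query exponent is smaller, and the factor $|\Sigma|^{q_0'+1}$ in the running time of [HOW] disappears. The proof also avoids a gap in the original argument, whose random-walk lemma does not hold as stated (Section 4).

Several ideas are borrowed. Alternating between the two sides to shrink the error geometrically comes from global decoding of expander codes [SS96, Zém01]. Interleaving a noisy computation with majorities of three is due to von Neumann [vN56]. The union bound for smooth queries is standard [KT00], and our last step is the top query tree of [HOW]. Local correction and expansion are also combined to control error growth in [DHIP26], for a different problem.

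## 2. The decoder and its analysis

Throughout this section, $q\ge2$ is a real number, and we assume only the following about the inner code.

> **(S)** Any coordinate of a word of $\mathcal C_0$ can be recovered by nonadaptively reading at most $q$ random positions, each position being read with probability at most $q/d$.

**Theorem 2.** *Assume (S), and suppose that for some $0<t\le1$,*

$$q^2\rho\le t/3\qquad\text{and}\qquad q^2\lambda\le t/24 .$$

*Let $k,L\ge1$ be integers with $\lambda^L\sqrt n\le1$, and let $K=\lceil600\ln q\rceil$. Then $\mathcal C$ has a local corrector for radius $\rho$ that makes at most $K3^{k-1}q^{L+2k+1}$ queries and fails with probability at most $q^{L-1}t^{2k}$.*

### The decoder

A *guesser* is a randomized algorithm $D$ that takes an edge $e$ and guesses $c_e$. Each guesser is assigned to one side of $H$. The basic guesser $D_0$ belongs to the left side. It runs the procedure (S) at the left endpoint of $e$, reading symbols from $w$.

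We build new guessers by two operations. Every call uses fresh randomness.

* **Reconstruct.** The guesser $RD$ belongs to the side opposite to that of $D$. It runs (S) at the endpoint of $e$ on its own side, and answers each query $f$ by calling $D(f)$.
* **Vote.** The guesser $M_rD$ belongs to the same side as $D$. It calls $D(e)$ $r$ times and returns the strict majority answer, or an arbitrary symbol if there is none.

Define

$$D_1=M_KRD_0,\qquad D_{j+1}=M_3RD_j\quad(j\ge1).$$

**The corrector is $R^{L+k}D_k$.** It makes at most $Kq^2\cdot(3q)^{k-1}\cdot q^{L+k}$ queries, as claimed.

### The estimate

Fix $c$ and $w$. For a guesser $D$ and a vertex $v$ on its side, let

$$p_D(v)=\max_{e\ni v}\ \Pr[D(e)\ne c_e].$$

We regard $p_D$ as a function on $V(G)$. Write $\mathbb E$ and $\operatorname{Var}$ for mean and variance over a uniformly random vertex, and put $\mu(D)=\mathbb E\,p_D$.

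By (S), $p_{D_0}(v)$ is at most $q/d$ times the number of corrupted edges at $v$. Hence $\mu(D_0)\le q\rho$.

**Lemma 3.** *For any guesser $D$ and any $m\ge1$, the function $x=(qA)^mp_D$ satisfies*

$$p_{R^mD}\le x,\qquad \mathbb E\,x=q^m\mu(D),\qquad \operatorname{Var}x\le(q\lambda)^{2m}\mu(D).$$

*Proof.* A reconstruction at $v$ is correct if all its calls to $D$ are correct. The edge from $v$ to a neighbour $u$ is queried with probability at most $q/d$. If queried, it is answered wrongly with probability at most $p_D(u)$. A union bound gives $p_{RD}\le qAp_D$, and iterating gives the first claim.

The operator $A$ preserves means and multiplies variances by at most $\lambda^2$. Finally, $\operatorname{Var}p_D\le\mathbb E\,p_D^2\le\mu(D)$, because $0\le p_D\le1$. ∎

A majority of three is wrong only if some two of the three calls are wrong. So Lemma 3 with $m=1$ gives $p_{M_3RD}\le3x^2$. Averaging yields the central inequality:

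$$
\boxed{\ \mu(M_3RD)\ \le\ 3q^2\bigl(\mu(D)+\lambda^2\bigr)\,\mu(D).\ }\tag{1}
$$

### Proof of Theorem 2

Put $\theta=t^2/q<1$. The hypothesis on $\lambda$ implies $\lambda^2\le\theta/(6q^2)$.

**Step 1: the first vote makes the mean error small.** Apply Lemma 3 to $D_0$ with $m=1$. It gives $p_{RD_0}\le x$, where

$$
\mathbb E\,x\le q^2\rho\le\frac t3,\qquad
\operatorname{Var}x\le q^3\lambda^2\rho\le\frac{t^2}{1728\,q^3}.
$$

In particular $\mathbb E\,x^2\le t^2/6$. By Chebyshev's inequality, the fraction of vertices with $x>5/12$ is at most $144\operatorname{Var}x\le t^2/(12q^3)$.

At any other vertex, each pattern with at least $K/2$ wrong votes has probability at most $(x(1-x))^{K/2}$. There are at most $2^K$ patterns, so at such a vertex

$$
p_{D_1}\le\bigl(4x(1-x)\bigr)^{K/2}
\le16x^2\Bigl(\frac{35}{36}\Bigr)^{K/2-2}
\le\frac{16x^2}{q^{8}}\le\frac{x^2}{2q^3}.
$$

Here we used $K/2-2\ge288\ln q$ and $q\ge2$. Adding the contributions of the two kinds of vertices gives

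$$\mu(D_1)\le\frac{t^2}{12q^3}+\frac{t^2}{12q^3}=\frac{\theta}{6q^2}.$$

**Step 2: each majority of three shrinks the mean error.** If $\mu(D_j)\le\theta/(6q^2)$, then (1) gives $\mu(D_{j+1})\le\theta\,\mu(D_j)$. By induction,

$$\mu:=\mu(D_k)\le\frac{\theta^k}{6q^2}.$$

**Step 3: mixing passes from the mean to the worst case.** Every function $x$ on $n$ points satisfies $\max x\le\mathbb E\,x+\sqrt{n\operatorname{Var}x}$. Apply Lemma 3 to $D_k$ with $m=L+k$. Since $\lambda^L\sqrt n\le1$ and $\lambda\le\sqrt\theta$, the corrector fails on any given edge with probability at most

$$
q^{L+k}\bigl(\mu+\lambda^k\sqrt\mu\,\bigr)
\le q^{L+k}\theta^k\Bigl(\frac1{6q^2}+\frac1{\sqrt6\,q}\Bigr)
\le q^{L-1}t^{2k}.\qquad\blacksquare
$$

**Remark.** Steps 1 and 3 serve only to reach the particular parameters of Theorem 1. Local correctability itself follows from (1) alone. Suppose that $\lambda^2\le4/d$, $\rho\le4/(qd)$ and $24q^2<d$. Then $(M_3R)^kD_0$ makes at most $q(3q)^k$ queries and has mean error at most $(24q^2/d)^k$. Its worst-case error is at most $n$ times that. For $q\le d^\delta$, with $\delta\le1/3$ fixed and $d$ large, this gives failure probability $1/n$ with $n^{O(\delta)}$ queries.

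## 3. Proof of Theorem 1

It remains to substitute parameters. Take

$$
q=\min\{q_0',\,4z/3\},\qquad t=e^{-2(\zeta-\gamma)},\qquad
L=\lceil L_1\rceil,\qquad k=\lceil L_2/4\rceil .
$$

**Condition (S).** We have $q\ge z\ge q_0$. Each position is read with probability at most $\min\{1,q_0/s_0\}$. This is always at most $(q_0+d-s_0)/d$. If $s_0\ge3d/4$, it is also at most $4q_0/(3d)$. So it is at most $q/d$.

We also need $q\ge2$. If $s_0<3d/4$, then $z$ is an integer greater than $d/4>1$. If $s_0\ge3d/4$, we claim that $q_0\ge2$. Otherwise each position in $S_i$ would determine coordinate $i$. By averaging, some position would determine at least $3d/4$ coordinates. Then $\dim\mathcal C_0\le1+d/4\le d/2$, contrary to the assumption on the rate.

**The other hypotheses.** Since $\gamma<1/2$ and $e^{\zeta-\gamma}z\ge1$,

$$
B=\frac\gamma e\bigl(e^{\zeta-\gamma}z\bigr)^{-1/\gamma}\le\frac{t}{2ez^2},
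\qquad\text{so}\qquad q^2B\le\frac{8t}{9e}<\frac t3 .
$$

Thus $\rho<B$ gives $q^2\rho\le t/3$, and $\lambda<B/8$ gives $q^2\lambda\le t/24$. The Ramanujan bound gives $\lambda^L\le(d/4)^{-L_1/2}=n^{-1/2}$. So Theorem 2 applies.

**Failure probability.** It is at most

$$q^{L-1}t^{2k}\le(q_0')^{L_1}e^{-(\zeta-\gamma)L_2}=e^{-L_1}=(N/d)^{-1/\ln(d/4)}.$$

**Queries.** For $q\ge2$ we have $K\le q^9$ and $3\le q^{1.6}$. Therefore

$$
K3^{k-1}q^{L+2k+1}\le q^{9}\cdot q^{0.4L_2}\cdot q^{L_1+0.5L_2+4}\le(q_0')^{L_1+0.9L_2+13}.
$$

**Time.** As in [HOW], neighbour lookups and symbol operations have unit cost. For constant $d$, each call does $O(1)$ work apart from its subcalls. The branching bounds $q$, $3$ and $K$ are all at least $2$, so the total number of calls is at most twice the query bound. The time is therefore $O((N/d)^\varepsilon)$. ∎

## 4. Two comments on the original

Neither comment is used in the proofs above.

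**Why $z=q_0$ needs a condition on $s_0$.** Let $\mathcal C_0$ be the direct sum of $d/3$ binary parity-check codes of length three. It has rate $2/3$ and $q_0=s_0=2$. Fix $\gamma$ and $\zeta$, and take an infinite family of Ramanujan graphs of a large fixed degree divisible by three [LPS88]. With $z=q_0$, the theorem would give a constant correction radius.

However, $H$ contains a cycle of length $O(\log n)$. Order the edges so that, at each vertex of this cycle, its two cycle edges lie in the same parity check. The indicator of the cycle is then a nonzero codeword of weight $O(\log n)$. So no constant fraction of errors can be corrected.

**The random-walk lemma.** Let $X$ count the corrupted edges on a random walk of length $\ell$ in $H$, started at a uniform left vertex. Lemma 7 of [HOW] asserts that, if $\rho>6\lambda$ and $\rho+2\lambda<\gamma<1/2$, then

$$\Pr[X\ge\gamma \ell]\le\exp\bigl(-\ell\,D_{\mathrm{KL}}(\gamma\,\|\,\rho+2\lambda)\bigr).$$

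For $\gamma=2/5$ and $\ell=4j$, the right side is at most $\bigl(16(4\rho/3)^{8/5}\bigr)^j$. This is less than $(\rho/2)^j$ when $\rho\le10^{-3}$.

Now corrupt all edges at a set $S$ of $\rho n$ right vertices. If the first $j$ right vertices of the walk lie in $S$, then $X\ge2j>\gamma\ell$. With $P$ the coordinate projection onto $S$ and normalized inner products, this event has probability

$$
\bigl\langle \mathbf 1_S,(PA^2P)^{j-1}\mathbf 1_S\bigr\rangle
\ \ge\ \rho\,\bigl(\|A\mathbf 1_S\|^2/\rho\bigr)^{j-1}\ \ge\ \rho^{\,j}.
$$

The first inequality is Jensen's inequality for the positive semidefinite operator $PA^2P$. The second uses $\|A\mathbf 1_S\|\ge\mathbb E\,A\mathbf 1_S=\rho$.

So the lemma fails as stated, because consecutive edges of a walk share a vertex. Theorem 1 shows that the error radius derived from it in [HOW] is nevertheless achievable.

## References

* **[DHIP26]** Y. Dikstein, M. Hopkins, R. Impagliazzo, T. Pitassi. High rate efficient local list decoding from HDX. arXiv:2601.22535, 2026.
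* **[GKS13]** A. Guo, S. Kopparty, M. Sudan. New affine-invariant codes from lifting. ITCS 2013.
* **[HOW]** B. Hemenway, R. Ostrovsky, M. Wootters. Local correctability of expander codes. ICALP 2013; *Information and Computation* 243 (2015). Numbering follows arXiv:1304.8129.
* **[KMRS17]** S. Kopparty, O. Meir, N. Ron-Zewi, S. Saraf. High-rate locally correctable and locally testable codes with sub-polynomial query complexity. *J. ACM* 64 (2017).
* **[KS17]** S. Kopparty, S. Saraf. Local testing and decoding of high-rate error-correcting codes. ECCC TR17-126, 2017.
* **[KSY14]** S. Kopparty, S. Saraf, S. Yekhanin. High-rate codes with sublinear-time decoding. *J. ACM* 61 (2014).
* **[KT00]** J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.
* **[LPS88]** A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. *Combinatorica* 8 (1988).
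* **[SS96]** M. Sipser, D. Spielman. Expander codes. *IEEE Trans. Inform. Theory* 42 (1996).
* **[Tan81]** R. M. Tanner. A recursive approach to low complexity codes. *IEEE Trans. Inform. Theory* 27 (1981).
* **[vN56]** J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In *Automata Studies*, Princeton, 1956.
* **[Zém01]** G. Zémor. On expander codes. *IEEE Trans. Inform. Theory* 47 (2001).
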